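\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcounter{punkt}[section]
\renewcommand{\thepunkt}{\arabic{section}.\arabic{punkt}}
\newcommand{\pu}{\par\bigskip\noindent\refstepcounter{punkt}{\bf\thepunkt}\quad}
\newcommand{\lemma}{{\bf Lemma}\quad}
\newcommand{\theorem}{{\bf Theorem}\quad}
\newcommand{\proof}{\par\medskip\noindent{\bf Proof}\quad}
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\vol}{\mathrm{vol}}

\title{Combing groups quasi-isometric to Euclidean buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finitely generated group quasi-isometric to a Euclidean building $\Delta$, of any type, is shown to be biautomatic, provided that $\Delta$ does not split off the product of a plane and a branching tree. The proviso is necessary, and it can be dropped for residually finite groups. In all cases the group acts geometrically by isometries on a Euclidean building, and it is biautomatic exactly when it rotates the flat factor through a finite group.
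\end{abstract}

\section{Introduction}

Let $G$ be a finitely generated group which is quasi-isometric to a Euclidean building $\Delta$. We ask whether $G$ is biautomatic. No action of $G$ on $\Delta$ is given, and $\Delta$ may be of any type, reducible or not, thick or not.

Call an action \emph{geometric} if it is isometric, proper and cocompact. If $G$ acts geometrically on $\Delta$ by building automorphisms, the answer is known to be positive. The first cases were settled by Gersten and Short \cite{GS} in dimension two and by Cartwright and Shapiro \cite{CS} in type $A_n$. Noskov \cite{No} treated free, order preserving actions on buildings of types $A_n,B_n,C_n$, and obtained virtual biautomaticity without the condition on the order. \'Swi\c{a}tkowski \cite{Sw} introduced regular path systems and applied them to uniform lattices in Euclidean buildings, torsion allowed. Using his method, Osajda and Przytycki \cite{OP} proved that uniform lattices in all buildings are biautomatic.

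Without such an action there is an obstruction. Leary and Minasyan \cite{LM} found a group which acts geometrically on $\R^2\times T$, with $T$ a regular tree, and is not biautomatic. This space is a Euclidean building, but their group rotates the plane through an irrational angle. Lattices of this kind were studied further by Hughes \cite{Hu}. Margolis \cite{Ma} determined which groups quasi-isometric to $\R^k\times Q$ are biautomatic when $Q$ is a single hyperbolic graph, for example a tree.

Every Euclidean building is isometric to a product $\R^k\times\Delta_1\times\dots\times\Delta_m$ with irreducible non-flat $\Delta_i$. We call $\R^k$ the \emph{flat factor}, and the one-dimensional $\Delta_i$ the \emph{tree factors}. We prove the following.

\medskip\noindent\theorem
{\sl Let $\Delta$ be a Euclidean building of any type, with flat factor $\R^k$, and let $G$ be a finitely generated group quasi-isometric to $\Delta$.

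{\rm(1)} If $k\le1$, or if $\Delta$ has no tree factor, or if $G$ is residually finite, then $G$ is biautomatic.

{\rm(2)} In all cases $G$ has a geometric action on a Euclidean building $\R^k\times X$, with $X$ thick and locally finite, for which the following are equivalent:
\begin{itemize}\itemsep0pt
\item[\rm(a)] $G$ is biautomatic;
\item[\rm(b)] $G$ is virtually biautomatic;
\item[\rm(c)] the linear part of the action on $\R^k$ has finite image;
\item[\rm(d)] $G$ has a finite index subgroup $\Z^k\times\Gamma$, where $\Gamma$ acts geometrically on $X$.
\end{itemize}

{\rm(3)} If $k\ge2$ and $\Delta$ has a tree factor, then some finitely generated group quasi-isometric to $\Delta$ is not virtually biautomatic.}
\medskip

So the hypothesis of an action can be weakened to a quasi-isometry exactly when $\Delta$ has no direct factor $\R^2\times T$. By (2), even the exceptional groups are CAT(0). They have an equivariant combing with the fellow traveller property, and only regularity is lost.

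We use the theorem of \cite{Sw,OP} to supply the automata. For $k=0$ our theorem is a direct combination of it with the rigidity results of \cite{KL,KW,MSW}, and when $X$ is a single tree the criterion for biautomaticity is that of \cite{Ma}. The general case needs two new results.

The first is that an equivariant 2--cocycle on $X$ with a bounded primitive has an equivariant primitive (Theorem \ref{vanishing}). This excludes groups like the fundamental group of the unit tangent bundle of a hyperbolic surface, which do occur when $X$ is a symmetric space \cite{KL2}. The second is that irrational rotations of the flat factor need a tree factor (Theorem \ref{notrees}). Both results include the exotic two-dimensional buildings, where no algebraic group is available.

Section \ref{buildings} collects the rigidity theorems we use. In Section \ref{holonomy} we obtain an action of $G$ on $X$ and define its holonomy. Section \ref{cocycles} contains the theorem on cocycles, which gives the action on the flat factor in Section \ref{flat}. Buildings without tree factors are treated in Section \ref{higher}, and the main theorem is proved in Section \ref{main}.

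\section{Euclidean buildings and their quasi-isometries}\label{buildings}

\pu{\bf Conventions}\label{conv}

A \emph{Euclidean building} is a finite product of irreducible simplicial affine buildings, with the CAT(0) metric and the complete apartment system \cite{AB}. Automorphisms may permute types and factors. We call a building \emph{standard} if it is a product, possibly empty, of thick, locally finite, irreducible ones.

Discarding the walls along which there is no branching, one gets an isometry
\[
\Delta\cong\R^k\times\Delta_1\times\dots\times\Delta_m,
\]
where the building at infinity of each $\Delta_i$ is thick and irreducible \cite[4.3, 4.9]{KL}. A one-dimensional $\Delta_i$ is a leafless tree with at least three ends and uniformly separated branch points. Any other $\Delta_i$ is either a thick simplicial building or the Euclidean cone over a spherical building \cite[Proposition 2.2]{Kr}. The third case listed there, dense branching, cannot occur in a complex.

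On a complete, geodesically complete CAT(0) space without flat factor, an isometry of bounded displacement is trivial. Indeed its displacement function is convex and bounded, hence constant, and \cite[II.6.15]{BH} applies.

\pu{\bf Rigidity theorems}

(R1) The dimension of the flat factor is a quasi-isometry invariant of Euclidean buildings \cite[Theorem II]{KW}.

(R2) Let $X=\prod X_i$ be standard. A self quasi-isometry of $\R^k\times X$ covers, up to bounded error, a map of $X$ given by a permutation of the factors and quasi-isometries between them. The new constants depend only on the old ones \cite[Theorem 1.1.2]{KL}.

(R3) A self quasi-isometry of an irreducible standard building of dimension at least two is at finite distance from a unique automorphism \cite[Theorem III]{KW}. This distance is bounded in terms of the quasi-isometry constants.

(R4) A cobounded quasi-action on the trivalent tree is quasi-conjugate to an action on a thick locally finite tree \cite[Theorem 1]{MSW}. To get thickness, pass to the minimal subtree and erase the vertices of valence two.

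The uniformity in (R3) can be seen as follows. If it failed, there would be uniform quasi-isometries at finite distances $D_j\to\infty$ from the identity. Rescale by $1/D_j$ at points moved by more than $D_j/2$. In the limit we get a nontrivial homeomorphism of an asymptotic cone, with bounded displacement. By \cite[1.2]{KL} the cone is a thick irreducible Euclidean building (not a simplicial one) and the homeomorphism is a homothety. A homothety of bounded displacement is an isometry, contrary to \ref{conv}.

\pu\label{reduction}\lemma
{\sl If $\Delta$ is quasi-isometric to a finitely generated group $G$, then it is quasi-isometric to $\R^k\times X_1\times\dots\times X_m$, where $X_i$ is the trivalent tree if $\dim\Delta_i=1$, and $X_i=\Delta_i$ is standard otherwise.}

\proof
Suppose that $N$ chambers share a face of codimension one. The rays perpendicular to this face give, for every $r$, a set of $N$ points in a ball of radius $r$ at mutual distances $2r$. Taking $r$ large compared with the quasi-isometry constants, we bound $N$ by the size of a fixed ball in $G$. So $\Delta$ is locally finite, and its tree factors have bounded valence.

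Suppose that some $\Delta_i$ contains arbitrarily large balls isometric to Euclidean balls. Choose points $x_j\in\Delta$ whose $i$-th coordinates are the centres of these balls and whose other coordinates are constant. Take uniform quasi-isometries $\Delta\to G$ sending $x_j$ to $1$. In the limit we get a quasi-isometry $\Delta'\to G$, where $\Delta'$ is $\Delta$ with $\Delta_i$ replaced by a Euclidean space. This contradicts (R1).

Hence no factor is a cone, and in each tree factor the branch points are cobounded. Such a tree is quasi-isometric to the trivalent one.
\qed

\section{The holonomy of a group}\label{holonomy}

Let $G$ and $\Delta$ be as in the main theorem. In this section we follow the usual scheme for quasi-actions on products; compare \cite{KL3} and especially \cite{Ma}.

\pu\label{action}\lemma
{\sl There are a standard building $X$, whose irreducible factors are quasi-isometric to the $\Delta_i$ and have the same dimensions, a cocompact action of $G$ on $X$ by automorphisms, a vertex $o\in X$, and a quasi-isometry
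\[
\theta\colon G\to\R^k\times X,\qquad \theta(g)=(\theta_0(g),go).
\]}

\proof
Lemma \ref{reduction} gives a quasi-isometry $(\theta_0,\theta_1,\dots,\theta_m)\colon G\to\R^k\times\prod X_i$. By (R2), left translations permute the indices $1,\dots,m$, and the stabiliser $G_i$ of $i$ quasi-acts coboundedly on $X_i$. By (R3) and (R4), after changing the trees, we may assume that $G_i$ acts on $X_i$ by automorphisms and that $\theta_i$ is $G_i$--equivariant up to uniformly bounded error.

Choose one index $i$ in each $G$--orbit, and a set $T_i$ of representatives for $G_i\backslash G$. The $G_i$--equivariant maps $y\colon G\to X_i$ form a copy of $X_i^{T_i}$, on which $G$ acts by $(gy)(t)=y(tg)$. The map $g\mapsto(\theta_i(tg))_{t\in T_i}$ is $G$--equivariant up to bounded error.

By (R2), the map $g\mapsto\theta_i(tg)$ is close to $\theta_j$ followed by a quasi-isometry $X_j\to X_i$, where $t$ takes $j$ to $i$. As $t$ runs through $T_i$, the index $j$ runs through the orbit of $i$. So we may replace the factors in this orbit by $X_i^{T_i}$. The resulting map $G\to X$ is coarsely equivariant, hence close to an orbit map.
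\qed

As $X$ is locally finite, the stabilisers of all cells are commensurable.

\pu\label{stab}\lemma
{\sl The stabiliser $G_o$ has a finite index subgroup $A\cong\Z^k$, which is undistorted in $G$.}

\proof
The restriction of $\theta_0$ to $G_o$ is a quasi-isometric embedding, for the metric induced from $G$. Any point of $\R^k\times\{o\}$ is near some $\theta(g)$, and then $go$ is near $o$. Such elements $g$ lie in finitely many cosets $hG_o=G_{ho}h$. By commensurability each of these cosets lies in a bounded neighbourhood of $G_o$. So $\theta_0|_{G_o}$ is a quasi-isometry.

It follows that $G_o$ is finitely generated, undistorted and quasi-isometric to $\R^k$. Such a group is virtually $\Z^k$ \cite{Gr,Pa}.
\qed

\pu{\bf Definition}

Put $V=A\otimes\R$. For $g\in G$ the map $a\mapsto gag^{-1}$ is an isomorphism between finite index subgroups of $A$. It extends to $\rho(g)\in GL(V)$. We call the homomorphism $\rho$ the \emph{holonomy} of $G$.

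By Lemma \ref{stab}, the stable word length $\lim|a^n|_G/n$ extends to a norm on $V$. This norm is $\rho$--invariant, so $\rho(G)$ is bounded. We fix an invariant inner product and write $\rho\colon G\to O(V)$.

\pu\label{normal}\lemma
{\sl If some normal subgroup of $G$ is commensurable with $A$, then $\rho(G)$ is finite.}

\proof
Such a subgroup is finitely generated, so it has a characteristic subgroup of finite index contained in $A$. This is a $\rho$--invariant lattice in $V$, and only finitely many orthogonal maps preserve a lattice.
\qed

\section{Cocycles with a bounded primitive}\label{cocycles}

In this section $X$ is a standard building, and $L$ is a second countable, unimodular, locally compact group acting continuously, properly and cocompactly on $X$ by automorphisms. We are given a continuous orthogonal representation of $L$ on a space $V$ of dimension $k<\infty$. Cochains are cellular, with values in $V$.

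\pu\label{vanishing}\theorem
{\sl If $b$ is a bounded $1$--cochain on $X$ and $db$ is $L$--equivariant, then $db=db_0$ for some $L$--equivariant $1$--cochain $b_0$.}
\medskip

The proof occupies the rest of the section.

\pu{\bf Means}\label{means}

Let a unimodular group $\Lambda$ act properly and cocompactly on a second countable locally compact space $\cE$, preserving a nonzero Radon measure $\nu$. A \emph{cut-off} is a bounded, compactly supported Borel function $\psi\ge0$ with $\int_\Lambda\psi(gx)\,dg=1$ for all $x$. For an invariant function $f$ put
\[
\M f=\int f\psi\,d\nu\Big/\int\psi\,d\nu .
\]
By Fubini's theorem and unimodularity, neither integral depends on $\psi$. Hence $\M$ is preserved by every measure preserving homeomorphism commuting with $\Lambda$. It is also unchanged when $\Lambda$ is replaced by an open subgroup of finite index. For equivariant functions $\cE\to V$ we write $(f,f')=\M\langle f,f'\rangle$ and $\|f\|^2=(f,f)$.

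Consider an invariant Borel equivalence relation on $\cE$ with finite classes, such that the saturation of a compact set is relatively compact. Let $P$ be the operator of averaging over classes. Call the relation \emph{balanced} if $\int Pf\,d\nu=\int f\,d\nu$ for all $f\ge0$. In that case $\int\psi\,Pf\,d\nu=\int f\,P\psi\,d\nu$, and $P\psi$ is again a cut-off. So $P$ preserves $\M$, and is an orthogonal projection for $(\ ,\ )$.

The next lemma is the only place where the boundedness of $b$ is used.

\pu\label{flow}\lemma
{\sl Let $\sim_0,\sim_1$ be balanced relations on $\cE$, with averaging operators $P_0,P_1$. Let $S\colon\cE\to V$ be bounded, Borel and equivariant. Suppose that
\[
|S-B_0-B_1|\le C,
\]
where $B_i$ is bounded and constant on $\sim_i$--classes, but need not be equivariant. Then every equivariant $Z$ with $\|Z\|<\infty$ and $P_0Z=P_1Z=0$ satisfies
\[
(Z,S)\le C\sqrt k\,\|Z\|.
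\]}

\proof
Suppose first that the functions are real and the representation is trivial. Setting $Z=0$ on an invariant saturated null set, we may assume $P_iZ=0$ everywhere. Write $Z=Z_+-Z_-$ for the positive and negative parts. Then $P_iZ_+=P_iZ_-$, and we may assume that $a=\M Z_+=\M Z_-$ is positive.

Choose a random sequence $x_0\sim_1x_1\sim_0x_2\sim_1\cdots$ as follows. The point $x_0$ has density proportional to $Z_+\psi$. Each later point is chosen in the prescribed class of its predecessor, with probability proportional to $Z_-$ at odd times and to $Z_+$ at even times. For bounded invariant $f$ we have
\[
\M\Bigl(Z_+\frac{P_1(Z_-f)}{P_1Z_-}\Bigr)=\M\,P_1(Z_-f)=\M(Z_-f),
\]
and likewise for $P_0$ with the signs exchanged. By induction, the expectation of $f(x_n)$ is $\M(Z_+f)/a$ for even $n$ and $\M(Z_-f)/a$ for odd $n$.

Thus $\sum_{n<2N}(-1)^nS(x_n)$ has expectation $N\,\M(ZS)/a$. In this sum the terms $B_i$ telescope, so it is at most $2CN+2\sup|B_0|$. Letting $N\to\infty$ gives
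\[
\M(ZS)\le2Ca=C\,\M|Z|\le C\|Z\|.
\]

In general, replace $\cE$ by its product with the unit sphere of $V$, with the diagonal action and with the relations acting on the first coordinate. Apply the real case to the invariant functions $\langle S(x),v\rangle$ and $\langle Z(x),v\rangle$. The result is $(Z,S)/k\le C\|Z\|/\sqrt k$.
\qed

\pu{\bf Reduction to harmonic cochains}

We may assume that $L$ preserves factors and types, since a cochain $b_0$ which works for a finite index subgroup can be averaged.

Equivariant cochains form a finite-dimensional space, with the inner product
\[
\sum_{\sigma\in L\backslash X}\langle f(\sigma),f'(\sigma)\rangle/\vol(L_\sigma).
\]
By unimodularity the adjoint of $d$ is the operator $\partial$ which sums a cochain, with signs, over the cells having a given face. Write $db=db_0+c$, where $b_0$ is equivariant and $\partial c=0$. Replacing $b$ by $b-b_0$, we are in the situation
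\[
c=db,\qquad b\text{ bounded},\qquad c\text{ equivariant},\qquad \partial c=0,
\]
and we have to prove that $c=0$.

Single out an irreducible factor: $X=X'\times Y$. Correspondingly $d=d'+d''$ and $\partial=\partial'+\partial''$. The mixed terms of the Laplacian cancel, so
\[
d\partial+\partial d=(d'\partial'+\partial'd')+(d''\partial''+\partial''d'').
\]
Both summands are nonnegative and preserve the bidegree. Hence each bihomogeneous component of $c$ is killed by $d',\partial',d''$ and $\partial''$. As $X'$ is arbitrary, it is enough to show that the components of bidegrees $(1,1)$ and $(2,0)$ vanish.

For a vertex $y\in Y$ the stabiliser $L_y$ is open, hence unimodular, and acts properly and cocompactly on $X'$. These subgroups are all commensurable.

\pu{\bf Bidegree $(1,1)$}

Let $\cE$ be the set of oriented edges $e=(e_-,e_+)$ of $X'$, with counting measure. Let $\sim_0$ relate edges with the same origin, and let $\sim_1$ relate an edge to its reverse. By \ref{means}, the functions on $\cE$ which are equivariant under some open finite index subgroup of some $L_y$ form a single inner product space.

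Fix a vertex $y_0\in Y$. For a vertex $y$ and an edge path $\pi$ from $y_0$ to $y$, put $F_y(e)=c(e\times\pi)$. This does not depend on $\pi$, since $d''c^{1,1}=0$ and $Y$ is simply connected. The function $F_y$ is equivariant under $L_{y_0}\cap L_y$. It satisfies $P_1F_y=0$ by antisymmetry, and $P_0F_y=0$ because $\partial'c^{1,1}=0$.

For vertices $x\in X'$ put $\beta(x)=b(x\times\pi)$; this function is bounded. Since $c=db$, the value $F_y(e)$ is within $2\sup|b|$ of
\[
\beta(e_+)-\beta(e_-)=-2\beta(e_-)+\bigl(\beta(e_+)+\beta(e_-)\bigr).
\]
Lemma \ref{flow} with $S=Z=F_y$ gives $\|F_y\|\le2\sqrt k\sup|b|$ for every $y$.

On the other hand, $\partial''c^{1,1}=0$ says that $\sum(F_{y'}-F_y)=0$, the sum being over the neighbours $y'$ of $y$. Therefore
\[
\sum\bigl(\|F_{y'}\|^2-\|F_y\|^2\bigr)=\sum\|F_{y'}-F_y\|^2 .
\]
The right side is a nonnegative $L$--invariant function of $y$. If it is not identically zero, it exceeds a positive constant on a cobounded set. From any vertex, the simple random walk $(y_n)$ on $Y$ reaches this set in a bounded number of steps with probability bounded below. Then the expectation of $\|F_{y_n}\|^2$ tends to infinity, which is impossible. So $F_{y'}=F_y$ for all neighbours, that is $c^{1,1}=0$.

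\medskip
For bidegree $(2,0)$ we restrict $b$ and $c$ to $X'\times\{y\}$ and replace $L$ by $L_y$. So from now on $X$ is irreducible, of dimension at least two.

\pu{\bf Dimension at least three}

Here $c=0$ by classical results. By the classification of Tits (see \cite[Chapter 28]{We}), $X$ is the Bruhat--Tits building of a simply connected almost simple group $\mathbf G(K)$ over a non-archimedean local field. Casselman's theorem states that the continuous cohomology of $\mathbf G(K)$ with coefficients in an irreducible unitary representation vanishes in degrees strictly between $0$ and $\dim X$; see \cite[Theorem 2]{Ca} and \cite[XI.3.9]{BW}. This cohomology is computed by equivariant cochains on $X$. So every equivariant harmonic 2--cochain with such coefficients is zero. By direct integral decomposition, the same holds for all separable unitary representations.

The values of $c$ are fixed by the compact kernel of the action of $L$ on $X$. Dividing by the kernel, and replacing $V$ by its fixed subspace, we may assume that $L$ is a closed cocompact subgroup of $\Aut(X)$. Both groups are unimodular, so $\Aut(X)/L$ has a finite invariant measure. The formula $\tilde c(\sigma)(g)=c(g^{-1}\sigma)$ defines an equivariant harmonic 2--cochain with values in the induced unitary representation of $\Aut(X)$. Restricting to $\mathbf G(K)$ we get $\tilde c=0$, hence $c=0$.

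\pu{\bf Dimension two: random apartments}\label{random}

Let $\dim X=2$. Now nonzero harmonic cochains do exist, and we have to use $b$. The measure below is of the kind used by Bader, Caprace and L\'ecureux \cite{BCL}.

Let $\Sigma$ be the model apartment and $W$ its affine Weyl group. Orient $\Sigma$, and with it all its chambers. An edge of $X$ of type $s$ lies in $q_s+1\ge3$ chambers, where $q_s$ depends only on $s$. Let $\Omega$ be the space of type preserving simplicial isometric embeddings $\omega\colon\Sigma\to X$. We need the following extension property.

\begin{quote}
(E) Let $K$ be a convex set of chambers of $\Sigma$. Let $C\in K$ and $C'\notin K$ share an edge $p$ of type $s$, and let $K'$ be the convex hull of $K\cup C'$. For $\omega\in\Omega$, the map $\omega|_K$ has exactly $q_s$ extensions to $K'$ coming from $\Omega$. They correspond to the choices for the image of $C'$ among the chambers on $\omega(p)$ other than $\omega(C)$.
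\end{quote}
Indeed, $K$ lies on one side of the wall through $p$. So each choice preserves Weyl distances, and extends to $\Sigma$ by \cite[Theorem 5.73]{AB}. The extension to $K'$ is unique, because a minimal gallery is determined by its ends and its type.

For finite convex $K$, let $n_K$ be the number of restrictions $\omega|_K$ having a given value on a given chamber of $K$. By (E), $n_K$ does not depend on the value. It is the same for two adjacent chambers, so it does not depend on the chamber either. Again by (E), the formula
\[
\mu\{\omega':\omega'|_K=\omega|_K\}=1/n_K
\]
defines a measure on $\Omega$. It is invariant under the commuting actions of $L$ and $W$. In the situation of (E), with $K$ finite or infinite, the chamber $\omega(C')$ is uniformly distributed given $\omega|_K$. Let $\M$ be the corresponding mean, and put $\sigma^2=\M|c(\omega C)|^2$. We must show that $\sigma=0$.

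The chambers $C$ and $C'$ induce opposite orientations on $p$. So $\partial c=0$ says that the conditional expectation of $c(\omega C')$, given $\omega|_K$, is $c(\omega C)/q_s$. Now let $C,D$ be any chambers, joined by a minimal gallery of type $(s_1,\dots,s_j)$. No chamber of this gallery lies in the convex hull of the earlier ones. Hence
\begin{equation}\label{cov}
\M\langle c(\omega C),c(\omega D)\rangle=\frac{\sigma^2}{q_{s_1}\cdots q_{s_j}}\in[0,\,2^{-j}\sigma^2].
\end{equation}

\pu{\bf Dimension two: strips}

Let $R\subset\Sigma$ be the strip between two consecutive parallel walls $H_0,H_1$, and let $r_0,r_1$ be the reflections in these walls. Let $\cE$ be the space of restrictions $\omega|_R$, with the image of the measure $\mu$. Write $\eta\sim_i\eta'$ if $\eta$ and $\eta'$ agree on $H_i$.

The set on which two elements of $\Omega$ agree is a convex subcomplex. If it contains $H_i$ and a chamber of $R$, it is an intersection of half-apartments with walls parallel to $H_i$, and so it contains $R$. Fix an edge of $H_i$, of type $s$. It follows that a $\sim_i$--class has at most $q_s+1$ elements. By (E) it has exactly $q_s+1$, and given $\omega|_R$ the strip $\omega r_i|_R$ is uniformly distributed among the $q_s$ others. As $r_i$ preserves $\mu$, the relation $\sim_i$ is balanced.

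Put $w_n=r_1r_0r_1\cdots$, with $n$ factors, and $\omega_n=\omega w_n|_R$. Then
\[
\omega_0\sim_1\omega_1\sim_0\omega_2\sim_1\cdots.
\]
By (E), each term is uniformly distributed among the other members of the class of its predecessor, given all the earlier terms. All the terms have the same distribution.

For $\ell\ge1$, cut from $R$ a rectangle with a side of length $\ell$ on each $H_i$. Let $R_\ell$ be the sum of the chambers of $R$ which meet this rectangle, and define
\[
S\colon\cE\to V,\qquad S(\eta)=c(\eta R_\ell).
\]
Below, $\kappa$ denotes positive constants independent of $\ell$, $n$ and $N$.

Since reflections reverse orientation, $(-1)^nS(\omega_n)$ is the sum of $c(\omega C)$ over the positively oriented chambers $C$ of $w_nR_\ell$. All the correlations (\ref{cov}) are nonnegative. Keeping only the diagonal terms, we get
\begin{equation}\label{lower}
\Bigl\|\sum_{n<N}(-1)^nS(\omega_n)\Bigr\|\ge\kappa^{-1}\sigma\sqrt{N\ell}.
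\end{equation}
The chambers of $w_nR$ are at gallery distance at least $n$ from those of $R$, and there are $O(j+1)$ chambers at distance $j$ from a given one. So (\ref{cov}) also gives
\begin{equation}\label{decay}
\bigl|\M\langle S(\omega_0),S(\omega_n)\rangle\bigr|\le\kappa\ell\,2^{-n/2}.
\end{equation}
The same holds with the roles of $H_0$ and $H_1$ exchanged.

\pu\label{decomp}\lemma
{\sl There are equivariant functions with $S=Z+F_0+F_1$, such that $P_iF_i=F_i$, $\|F_i\|\le\kappa\sqrt\ell$ and $\|Z\|\le\kappa$.}

\proof
Let $Q=P_{i_1}\cdots P_{i_t}$ be a product with alternating indices. Then $QS(\eta_0)$ is the expectation of $S(\eta_t)$, where each $\eta_j$ is chosen uniformly in the $\sim_{i_j}$--class of $\eta_{j-1}$.

Regard the strips as the edges of a graph whose vertices are the classes, and lift the process to the universal cover. This is a biregular tree with valences at least three. The successive classes $v_1,\dots,v_t$ perform a simple random walk on it. At each step the distance from $v_1$ increases with probability at least $2/3$. So the expectation of $2^{-d(v_1,v_t)/2}$ is at most $\lambda^{t-1}$, where
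\[
\lambda=\tfrac23\,2^{-1/2}+\tfrac13\,2^{1/2}=\tfrac{2\sqrt2}{3}<1 .
\]

In the tree, the edges $\eta_0$ and $\eta_t$ are joined by a unique shortest chain of adjacent edges, with $n\ge d(v_1,v_t)-1$ steps. The joint law of $n$ and of the type of the first step does not depend on $\eta_0$. Given these data the chain is uniformly distributed, by the symmetry of the tree. It is therefore distributed like $\omega_0,\dots,\omega_n$, or like the corresponding sequence beginning with $r_0$. By (\ref{decay}),
\[
|(S,QS)|\le\kappa\ell\lambda^t .
\]
The operator $Q^*Q$ is an alternating product of length $2t-1$. Hence $\|QS\|\le\kappa\sqrt\ell\,\lambda^t$, and the series
\[
F_i=P_iS-P_iP_{1-i}S+P_iP_{1-i}P_iS-\cdots
\]
converges, with $\|F_i\|\le\kappa\sqrt\ell$.

We have $F_i=P_i(S-F_{1-i})$. So $P_iF_i=F_i$, and $Z=S-F_0-F_1$ is killed by $P_0$ and $P_1$. In particular $\|Z\|^2=(Z,S)$.

Finally, $S(\eta)$ is the value of $b$ on the boundary of $\eta R_\ell$. The boundary of $R_\ell$ consists of edges of $H_0$, edges of $H_1$, and at most $\kappa$ other edges. So Lemma \ref{flow} applies, with a constant $C$ independent of $\ell$, and gives $\|Z\|\le\kappa$.
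\qed

\pu{\bf End of the proof of Theorem \ref{vanishing}}

Substitute the decomposition of Lemma \ref{decomp} into (\ref{lower}). The terms $F_0$ and $F_1$ telescope, so
\[
\kappa^{-1}\sigma\sqrt{N\ell}\le N\|Z\|+2\|F_0\|+2\|F_1\|\le\kappa\,(N+\sqrt\ell).
\]
Taking $\ell=N^2$ and letting $N\to\infty$, we get $\sigma=0$. Hence $c=0$.
\qed

\section{The action on the flat factor}\label{flat}

We return to the notation of Section \ref{holonomy}.

\pu\label{isometric}\theorem
{\sl There is an isometric action of $G$ on $\R^k$, with linear part $\rho$, such that the diagonal action on $\R^k\times X$ is geometric. The group $A$ acts on $\R^k$ as a lattice of translations.}

\proof
A)\quad Let $L$ be the closure of the image of $G$ in $\Aut(X)\times O(V)$. It acts properly and cocompactly on $X$, and $G$--equivariant cochains are $L$--equivariant. For $g\in G$,
\[
\frac{\vol(gL_og^{-1})}{\vol(L_o)}=\frac{[G_{go}:G_o\cap G_{go}]}{[G_o:G_o\cap G_{go}]}=|\det\rho(g)|^{-1}=1 .
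\]
So $L$ is unimodular, and Theorem \ref{vanishing} applies.

B)\quad We construct a bundle of affine spaces over the vertices. Let $v$ run through representatives of the vertex orbits. Choose a finite index normal subgroup $A_v$ of $G_v$ contained in $A$. Restriction is an isomorphism $H^1(G_v;V)\to H^1(A_v;V)^{G_v/A_v}$. So the inclusion $A_v\to V$ extends to a cocycle on $G_v$, which makes $G_v$ act on an affine space $E_v$ over $V$.

Inducing to $G$, we get affine spaces $E_v$ for all vertices $v$, and an action of $G$ on their disjoint union. Each map $g\colon E_v\to E_{gv}$ has linear part $\rho(g)$. For every $v$, each element $a$ of some finite index subgroup of $A$ acts on $E_v$ as translation by $a$.

C)\quad For an edge $e=(v,w)$ consider the maps $E_v\to E_w$ whose linear part is the identity. They form an affine space. The stabiliser of the unoriented edge acts affinely on this space, by conjugation, followed by inversion if the edge is reversed. A finite index subgroup acts trivially, so there is a fixed point. We can therefore choose such maps $t_e\colon E_v\to E_w$ equivariantly, with $t_{\bar e}=t_e^{-1}$.

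For any choice of points $s(v)\in E_v$ put
\[
b(e)=s(w)-t_e(s(v))\in V.
\]
The composition of the maps $t_e$ around a 2--cell $\sigma$ is the translation by $-db(\sigma)$. Hence $db$ is equivariant.

D)\quad We choose $s$ so that $b$ is bounded. For each vertex $v$ take $h_v\in G$ with $\theta(h_v)$ uniformly close to $(0,v)$. Then the vertex $u(v)=h_v^{-1}v$ lies in a fixed ball about $o$. For adjacent $v,w$ the element $h_v^{-1}h_w$ lies in a fixed finite set.

Choose a point $p_u\in E_u$ for each vertex $u$ of this ball, and put $s(v)=h_vp_{u(v)}$. Then
\[
\rho(h_v)^{-1}b(e)=h_v^{-1}h_w\,p_{u(w)}-t_{h_v^{-1}e}(p_{u(v)})
\]
takes only finitely many values. As $\rho$ is orthogonal, $b$ is bounded.

E)\quad By Theorem \ref{vanishing}, $db=db_0$ with $b_0$ equivariant. The maps $t_e+b_0(e)$ are again equivariant, and their composition around every 2--cell is the identity. Since $X$ is simply connected, they identify all the $E_v$ with a single Euclidean space, on which $G$ acts with linear part $\rho$.

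Each $G_v$ acts geometrically on this space, and $G$ acts cocompactly on the locally finite complex $X$. So the diagonal action is geometric. The group $A$ lies in $\ker\rho$ and is torsion free, so it acts as a lattice of translations.
\qed

\section{Buildings without tree factors}\label{higher}

\pu\label{notrees}\theorem
{\sl If $X$ has no tree factor, then $\rho(G)$ is finite.}
\medskip

For a geodesic ray $\gamma$, the union of the open balls $B(\gamma(t),t)$ is a \emph{horoball}, with \emph{centre} $\gamma(\infty)$. The next lemma is false for trees.

\pu\label{horo}\lemma
{\sl Let $X$ be standard with no tree factor, and let $u\ne1$ be an automorphism of $X$. Then all horoballs fixed pointwise by $u$ have the same centre.}

\proof
Suppose that $u$ fixes the horoball of $\gamma=(\gamma_1,\dots,\gamma_m)$. Then $u$ fixes a chamber pointwise, so it preserves factors and types: $u=(u_1,\dots,u_m)$. Each $u_i$ fixes all the balls $B(\gamma_i(t),t)$. If $\gamma_i$ has speed less than one, these balls exhaust $X_i$, and $u_i=1$. So exactly one $u_i$ is nontrivial, and $\gamma$ moves only in that factor. We may thus assume that $X$ is irreducible.

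Let $\xi=\gamma(\infty)$. We claim that the fixed set of $u$ in the spherical building $\partial X$ is the closed ball of radius $\pi/2$ about $\xi$. This proves the lemma, because such a ball determines its centre: any two possible centres lie in a common apartment.

Along a ray towards $\eta\in\partial X$, the Busemann function of $\gamma$ has asymptotic slope $-\cos d(\xi,\eta)$. If $d(\xi,\eta)<\pi/2$, the ray eventually stays in the horoball, and so $u\eta=\eta$. Thus $u$ fixes the open ball, and hence the closed one.

Let $C$ be a chamber of $\partial X$ containing $\xi$. By irreducibility its diameter is less than $\pi/2$. As $\dim X\ge2$, every chamber adjacent to $C$ meets $C$. So it meets the open ball in an open set, and is fixed.

Suppose that $u$ also fixes a point $\eta$ with $d(\xi,\eta)>\pi/2$. Take an apartment containing $C$ and $\eta$. In it $u$ fixes a closed hemisphere, together with all the arcs from $\eta$ to the equator, since these are shorter than $\pi$. So $u$ fixes the whole apartment.

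By the rigidity theorem of Tits \cite[4.1.1]{Ti}, an automorphism of a thick spherical building is trivial if it fixes all chambers adjacent to $C$ and a chamber opposite to $C$. Hence $u$ fixes $\partial X$ as well as a point of $X$, and $u=1$. This contradiction proves the claim.
\qed

\pu{\bf Proof of Theorem \ref{notrees}}

Let $\bar G$ be the closure of the image of $G$ in $\Aut(X)$. If $\bar G$ is discrete, the kernel of the action has finite index in $G_o$, and Lemma \ref{normal} applies. We assume that $\bar G$ is not discrete and derive a contradiction. Let $D$ be such that every point of $X$ is within distance $D$ of the orbit $Go$.

A)\quad Suppose that $A$ fixes a point $x$ and that $d(gx,o)\le D$. Then $gAg^{-1}$ moves $o$ by at most $2D$. So the index of $A\cap gAg^{-1}$ in $gAg^{-1}$ is bounded by a number $n_0$ independent of $x$ and $g$. Put $A^*=\{a^{n_0!}:a\in A\}$. For all such $g$ we have
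\begin{equation}\label{conj}
gA^*g^{-1}\subset A .
\end{equation}
Let $U$ be the closure of the image of $A^*$ in $\bar G$. It is a closed subgroup of finite index in $\bar G_o$, hence open. So there is $r$ such that $U$ contains every element of $\bar G$ fixing $B(o,r)$. The image of $A$ commutes with $U$.

B)\quad We find a nontrivial $u\in U$ fixing a horoball. Take $u_j\ne1$ in $\bar G$ with $u_j\to1$. Let $R_j\to\infty$ be the largest radius of a closed ball about $o$ fixed by $u_j$. Choose $y_j$ at distance $R_j$ from $o$ such that $u_j$ is nontrivial on $B(y_j,1)$, and choose $h_j\in G$ with $d(h_jy_j,o)\le D$.

After passing to a subsequence, the segments $[h_jy_j,h_jo]$ converge to a ray $\gamma$, and $h_ju_jh_j^{-1}$ converges to some $u\in\bar G$. A convergent sequence of automorphisms is eventually constant on each ball. So $u\ne1$, and $u$ fixes the horoball of $\gamma$. Conjugating by an element of $G$, we may assume that this horoball contains $B(o,r)$. Then $u\in U$.

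C)\quad Since $A$ commutes with $u$, it permutes the horoballs fixed by $u$. By Lemma \ref{horo} it fixes their common centre. Therefore $A$ fixes pointwise the ray $\tau$ from $o$ to this centre.

Choose $g_j\in G$ with $d(g_j\tau(j),o)\le D$. By (\ref{conj}), $\rho(g_j)$ maps the lattice $A^*$ isometrically into the lattice $A$. There are only finitely many such maps. So along a subsequence $g_jag_j^{-1}$ is independent of $j$ for every $a\in A^*$. By continuity, $g_jug_j^{-1}$ is independent of $j$.

As $\tau$ is asymptotic to $\gamma$, the element $u$ fixes balls about $\tau(j)$ whose radii tend to infinity. Hence $g_jug_j^{-1}$ fixes arbitrarily large balls about $o$. Thus $u=1$, a contradiction.
\qed

\section{Automatic structure for groups quasi-isometric to Euclidean buildings}\label{main}

\pu{\bf Biautomatic groups}

A group is \emph{biautomatic} if, over some finite generating set, it has a regular language mapping finite-to-one onto it, such that two paths labelled by words of the language synchronously fellow travel whenever their initial points and their end points are at distance at most one. We use three facts.

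(B1) A group acting properly and cocompactly by automorphisms on a standard building is biautomatic \cite{Sw}, \cite[Main Corollary]{OP}.

(B2) Finitely generated virtually abelian groups are biautomatic. Biautomaticity passes to finite direct products and to subgroups of finite index \cite[4.1, 4.2]{Ep}.

(B3) If $B$ is a finitely generated abelian subgroup of a biautomatic group, then the commensurator of $B$ in that group has finite image in $GL(B\otimes\Q)$. This is a theorem of Valiunas \cite[Theorem 1.2]{Va}, extending \cite{LM}.

\pu{\bf Proof of part (2) of the main theorem}

The action is that of Theorem \ref{isometric}, and (c) says that $\rho(G)$ is finite. Clearly (a) implies (b). By (B1) and (B2), so does (d).

If $G'$ is a biautomatic subgroup of finite index, then (B3) applied to $A\cap G'$ shows that $\rho(G')$ is finite. So (b) implies (c). It remains to deduce (a) and (d) from (c).

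Assume (c). The group $G_0=\ker\rho$ has finite index, so it is finitely generated. Each of its generators centralises a finite index subgroup of $A$. Hence the centre of $G_0$ meets $A$ in a subgroup of finite index in $A$. Let $A_1$ be the intersection of the finitely many conjugates of this subgroup.

Then $A_1\cong\Z^k$ is normal in $G$ and central in $G_0$. It fixes the orbit $Go$ pointwise, so it acts trivially on $X$ by \ref{conv}. The group $G/A_1$ acts properly and cocompactly on $X$, and is biautomatic by (B1).

By Theorem \ref{isometric}, $G_0$ acts on $\R^k$ by translations, and $A_1$ acts faithfully. So $A_1\otimes\Q$ embeds in $H_1(G_0;\Q)$, as a module over the finite group $G/G_0$. By Maschke's theorem there is a $G$--equivariant homomorphism
\[
\pi\colon G_0\to A_1\otimes\Q
\]
which is the identity on $A_1$. Its image is finitely generated, so it contains $A_1$ with finite index.

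Put $\Gamma=\ker\pi$. This subgroup is normal in $G$, and $A_1\times\Gamma=\pi^{-1}(A_1)$ has finite index in $G$. This proves (d). Moreover the natural map
\[
G\to G/\Gamma\times G/A_1
\]
is injective, and its image has finite index. The first factor is virtually abelian and the second is biautomatic. By (B2), $G$ is biautomatic.
\qed

\pu{\bf Proof of part (1)}

By part (2) it is enough to show that $\rho(G)$ is finite. If $k\le1$, then $O(V)$ is finite. If there is no tree factor, we apply Theorem \ref{notrees}.

Let $G$ be residually finite; here we argue as in \cite{CM,Ma}. Call a subgroup \emph{virtually normal} if it has a finite index subgroup which is normal in $G$. In a finitely generated group, the intersection of all virtually normal subgroups containing a given commensurated subgroup is virtually normal \cite{CKRW}.

For the subgroup $A$, this intersection lies in the closure of $A$ in the profinite topology of $G$. The closure is abelian, by residual finiteness. So $G$ has an abelian normal subgroup $N$ which contains a finite index subgroup of $A$.

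By Theorem \ref{isometric}, $G$ is a CAT(0) group, so $N$ is finitely generated \cite[II.7.6]{BH}. The elements of $N$ with a nonzero power in $A$ then form a normal subgroup of $G$ commensurable with $A$. Lemma \ref{normal} completes the proof.
\qed

\pu{\bf Proof of part (3)}

Write $X=X'\times X''$, where $X'$ is the product of the $n\ge1$ tree factors. The stabiliser in $G$ of a vertex of $X'$ acts geometrically on $\R^k\times X''$. By parts (1) and (2), it has a subgroup $\Gamma''$ quasi-isometric to $X''$.

The group of Leary and Minasyan \cite{LM},
\[
P=\langle a,b,t\mid [a,b]=1,\ ta^2b^{-1}t^{-1}=a^2b,\ tab^2t^{-1}=a^{-1}b^2\rangle,
\]
acts geometrically on the product of $\R^2$ and the 10--valent tree. The element $t$ commensurates $\langle a,b\rangle$ by the rotation through $\arccos(3/5)$, which has infinite order. Let $F$ be a free group of rank two. The group
\[
P\times\Z^{k-2}\times F^{\,n-1}\times\Gamma''
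\]
is quasi-isometric to $\Delta$. By (B3), none of its finite index subgroups is biautomatic.
\qed

\pu{\bf Remarks}

Take $L=\Gamma$ discrete and $V=\R$ trivial in Theorem \ref{vanishing}. The theorem then says that no nonzero class in $H^2(\Gamma;\R)$ is weakly bounded in the sense of Neumann and Reeves \cite{NR}. For bounded classes, and for lattices in algebraic groups or in products of trees, vanishing results of this kind go back to Burger and Monod \cite{BM}. Bounded classes would not be enough here, because a quasi-isometry to a product only gives weak boundedness, and weakly bounded classes need not be bounded \cite{AM}.

The main theorem concerns two-sided structures. We have not considered one-sided automatic structures on the groups with infinite holonomy.

\end{document}
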